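# On the Cluster Crystal Ground States of the Generalized Exponential Model in One Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

Particles that repel through the bounded potential $e^{-|x|^p}$, with $p>2$, are expected to stack on top of one another at high density. The stacks should form a lattice whose spacing does not depend on the density. We prove this cluster crystal prediction on the line, for every real $p>2$. There is a length $a_*$, depending only on $p$, such that the Dirac comb of spacing $a_*$ is the unique minimizer of the mean-field energy. At every sufficiently high density, and uniformly in the size of a large system, the particles of a ground state coincide exactly in nearly equal groups, at spacings close to $a_*$. The proof constructs a dual certificate by Hermite interpolation and controls its sign with Descartes' rule. For $2<p\le4$, the same argument gives cluster ground states on spheres, supported on the icosahedron, the $E_8$ roots, or any other sharp configuration.

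## 1 Introduction

The crystallization problem asks why interacting particles arrange themselves periodically at low temperature. It is open for most potentials of physical interest [1]. Soft matter offers an unusual version of it. The effective repulsion between macromolecules is bounded, so two particles may occupy the same position. Likos, Lang, Watzlawek and Löwen [7] predicted that, when the Fourier transform of such a potential changes sign, compression adds particles to the existing lattice sites and leaves the lattice unchanged. The result is called a *cluster crystal*.

The standard example is the generalized exponential model (GEM),
$$v(x)=e^{-|x|^p},\qquad p>2 .$$
Its cluster phases are well documented by simulation and density functional theory in three dimensions [8, 9], and have been studied numerically on the line [10, 11]. This paper proves the prediction at zero temperature in one dimension.

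### 1.1 Particle model

We place $N$ particles on the ring $\mathbb T_L=\mathbb R/L\mathbb Z$, at density $\rho=N/L$. For a function $g$ on $\mathbb R$, write $g_L(x)=\sum_{n\in\mathbb Z}g(x+nL)$. A *ground state* is a minimizer of
$$H(x_1,\dots,x_N)=\sum_{i<j}v_L(x_i-x_j).$$
The positions need not be distinct.

### 1.2 The clustering problem

The mean-field energy of a finite positive measure $\mu$ on $\mathbb T_L$ is
$$I_L(\mu)=\iint v_L(x-y)\,d\mu(x)\,d\mu(y).$$
The measure $\mu=\rho^{-1}\sum_i\delta_{x_i}$ has mass $L$ and satisfies $\rho^2I_L(\mu)=2H+Nv_L(0)$. Ground states therefore minimize $I_L$ among measures of this form.

The ideal cluster crystal is the comb $\gamma_a=a\sum_{n\in\mathbb Z}\delta_{an}$, whose energy per unit length is
$$E(a)=a\sum_{n\in\mathbb Z}v(an).$$
The problem has two parts. First, one must show that the best comb beats every other measure. Second, one must show that at finite density the true ground states consist of point clusters and have no defects.

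### 1.3 Overview of the main result

**Theorem 1 (informal statement).** *For every $p>2$, the best comb is the unique mean-field minimizer, up to translation. At all sufficiently high densities, every ground state of a large system is a cluster crystal close to this comb.*

Theorem 4 gives the full statement. It also identifies the ground state exactly at all densities up to $1/a_*$, and at the densities $n/a_*$ with $n\in\mathbb N$. Table 1 illustrates the constants and is not used in the proofs.

| $p$ | 3 | 4 | 6 | 8 |
|---|---|---|---|---|
| optimal spacing $a_*$ | 1.38 | 1.33 | 1.25 | 1.20 |
| comb energy $E(a_*)$ | 1.58 | 1.45 | 1.31 | 1.23 |
| uniform energy $\int v$ | 1.79 | 1.81 | 1.86 | 1.88 |

*Table 1: Approximate constants for commonly used exponents.*

The range $p>2$ is optimal. For the Gaussian, $p=2$, the equally spaced configuration is the ground state at every density [3, 15].

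### 1.4 Connections to related works

Sütő [12] showed that high-density ground states converge to mean-field minimizers, and that they are not uniform when $\hat v$ changes sign. He proved clustering for penetrable spheres [12] and for some special interactions on the line [13]. In [13] he also records the absence of a proof for the soft potentials studied numerically.

The closest work is that of Edwin [5]. For the potentials $(1+x^\alpha)^{-1}$, with $\alpha>2$ an even integer, he proves that a cluster crystal is a ground state at the integer multiples of one special density. We treat the GEM, allow all real exponents, and cover all sufficiently high densities.

Like [5], we use the linear programming bound of Cohn and Kumar [3]. From [3] we also take the use of Hermite interpolation, with Newton's formula as a source of positive definite functions. Their argument needs the potential to be completely monotonic in the squared distance, which fails for the GEM. The new ingredient is a substitute for that hypothesis. As the nodes are contracted, Descartes' rule of signs forces one particular divided difference to be the first to vanish, and its vanishing selects the lattice spacing. This handles exponents arbitrarily close to $2$ without numerical estimates.

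Our last step passes from approximate to exact clusters through a nonvanishing second derivative. It follows the support recovery argument of Duval and Peyré [4] for sparse deconvolution.

### 1.5 Organization of the paper

Section 2 recalls certificates and band-limited interpolation. Section 3 states the main theorem, and Section 4 proves it, with three lemmas deferred to the appendices. Section 5 treats spheres, and Section 6 concludes.

## 2 Prerequisites

### 2.1 Mathematical notations

We write $\hat f(k)=\int f(x)e^{-2\pi ikx}dx$. For a measure on $\mathbb T_L$ and $k\in\mathbb Z$, we write $\hat\mu(k)=\int e^{-2\pi ikx/L}d\mu(x)$. Divided differences are denoted by $W[t_0,\dots,t_m]$, with repeated nodes allowed. We set $q=p/2$ and, for $s>0$,
$$W_s(t)=e^{-st^q},\qquad w_s(x)=W_s(x^2).$$
Thus $w_s(x)=v(ax)$ when $s=a^p$.

We use Descartes' rule for real exponents [6]. It states that a nonzero finite sum $\sum c_it^{\lambda_i}$, ordered by increasing exponents, has at most as many positive zeros, counted with multiplicity, as its coefficients have sign changes.

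### 2.2 Optimality certificates

**Definition 2.** A *certificate at spacing $a$* is a real, even, continuous function $f(x)=O(x^{-2})$ such that:

- (C1) $f\le v$ on $\mathbb R$, with equality on $a\mathbb Z\setminus\{0\}$;
- (C2) $\hat f(k)>0$ for $|k|<1/a$, and $\hat f(k)=0$ otherwise.

It is *tight* if the set $\{f=v\}$ is exactly $a\mathbb Z$.

For any certificate, Poisson summation gives
$$I_L(\mu)=\iint (v-f)_L(x-y)\,d\mu\,d\mu+\frac1L\sum_{k\in\mathbb Z}\hat f(k/L)\,|\hat\mu(k)|^2 ,\tag{1}$$
and $f*\gamma_a\equiv\hat f(0)$. If $f$ is tight, evaluating the latter identity at $0$ gives $\hat f(0)=E(a)$.

### 2.3 Band-limited Hermite interpolation

The following is a form of a classical interpolation formula [14]. Let $K(x)=(\sin\pi x/\pi x)^2$, so that $\sum_{n\in\mathbb Z}K(x-n)=1$. Let $g$ be even and $C^1$, and suppose that $g_n=g(n)$ and $u_n=-ng'(n)$ decay faster than every exponential. Define
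$$\mathcal Tg(x)=K(x)\sum_{n\ge1}R_n(x^2),\qquad R_n(t)=\frac{4n^4g_n}{(n^2-t)^2}+\frac{2n^2(u_n-3g_n)}{n^2-t}.\tag{2}$$
Partial fractions give
$$K(x)R_n(x^2)=2(u_n-g_n)K(x)+\sum_{m=\pm n}\big(g(m)+g'(m)(x-m)\big)K(x-m).$$
Hence $\mathcal Tg$ agrees with $g$ to first order at the nonzero integers, and
$$\mathcal Tg(0)=2\sum_{n\ge1}(u_n-g_n).\tag{3}$$
The $n$th term of (2) is bounded by $Cn^2(|g_n|+|u_n|)/(1+x^2)$.

The transforms of $K(x)$ and $xK(x)$ are $1-|k|$ and $-\frac{i}{2\pi}\operatorname{sgn}k$ on $(-1,1)$, and vanish outside. We deduce the following.

**Lemma 3.** *The Fourier transform of $\mathcal Tg$ vanishes for $|k|\ge1$. For $|k|<1$, with $\phi_n=2\pi n(1-|k|)$,*
$$\widehat{\mathcal Tg}(k)=\sum_{n\ge1}\frac{u_n(\phi_n-\sin\phi_n)-g_n\phi_n(1-\cos\phi_n)}{\pi n}.\tag{4}$$
*In particular, it is real analytic on $(0,1)$.*

## 3 Main Result

**Theorem 4 (cluster crystallization).** *Let $p>2$. The function $E$ has a unique global minimizer $a_*\in(0,\infty)$. With $E_*=E(a_*)$, the following statements hold.*

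**(i)** *For every $L>0$ and every nonzero finite positive measure $\mu$ on $\mathbb T_L$,*
$$I_L(\mu)\ge E_*\,\mu(\mathbb T_L)^2/L .$$
*Equality holds if and only if $L\in a_*\mathbb N$ and $\mu$ is a multiple of a translate of $\gamma_{a_*}$. In particular, for $L=Ma_*$ and $N=nM$, the unique ground state up to translation and relabeling has $n$ particles on each of $M$ equally spaced sites.*

**(ii)** *If $\rho\le1/a_*$, the unique ground state up to translation and relabeling consists of $N$ equally spaced points.*

**(iii)** *For every $\delta>0$ there are $\rho_0$ and $L_0$ such that every ground state with $\rho\ge\rho_0$ and $L\ge L_0$ has the following form. Consecutive occupied points are at a distance between $a_*-\delta$ and $a_*+\delta$. Each occupied point carries between $(a_*-\delta)\rho$ and $(a_*+\delta)\rho$ particles.*

Part (iii) imposes no arithmetic condition on $N$ or $L$. The threshold $\rho_0$ is independent of $L$, so the conclusion persists in the thermodynamic limit. It applies to every cluster, which excludes even a single defect.

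## 4 Proof of Theorem 4

The proof has four steps.

1. For $2<p\le4$, we study the polynomial interpolant of $W_s$ at finitely many double nodes.
2. We let the number of nodes grow and obtain certificates. For $p>4$, they are verified directly.
3. We deduce parts (i) and (ii) from identity (1).
4. We show that every local limit of high-density ground states is the comb, and deduce part (iii).

### 4.1 Interpolation at finitely many nodes

In this subsection $1<q\le2$ and $W=W_s$. Zeros on $[0,\infty)$ are counted with multiplicity, except that the origin is counted at most once.

**Lemma 5.** *Let $Q(t)=\sum_{k=0}^r(-1)^kc_kt^k$ with all $c_k>0$. Then $(Q/W)'$ has at most $r+1$ positive zeros, and $W-Q$ has at most $r+2$ zeros in $[0,\infty)$.*

*Proof.* We have $W\cdot(Q/W)'=Q'+sq\,t^{q-1}Q$. For $q=2$, this is a polynomial of degree $r+1$.

For $q<2$, the terms $t^{k+q-1}$, $0\le k\le r$, have alternating signs and account for $r$ sign changes. Each term $t^j$ of $Q'$ with $j\ge1$ lies between two consecutive ones of these, which have opposite signs, so it adds no sign change. The constant term adds at most one. Descartes' rule gives the first claim.

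Rolle's theorem, applied to $Q/W-1$, gives the second. ∎

Fix $0=\tau_0<\tau_1<\dots<\tau_M$ with $M\ge1$. Put $m=2M$, $t_0=0$ and $t_{2j-1}=t_{2j}=\tau_j$. Define
$$D_k=(-1)^{m-k}\,W[t_k,\dots,t_m],\qquad 0\le k\le m .$$
For $k\ge1$, let $P_k$ be the Hermite interpolant of $W$ at $t_k,\dots,t_m$. Newton's formula reads
$$P_k(t)=\sum_{j=k}^mD_j\prod_{i>j}(t_i-t),\qquad W(t)-P_k(t)=\Phi_k(t)\prod_{i\ge k}(t_i-t).\tag{5}$$
Here $\Phi_k$ is continuous on $[0,\infty)$, and $\Phi_k(t_{k-1})=D_{k-1}$. We write $P=P_1$. Note that $D_0$ has the sign of $1-P(0)$.

**Lemma 6.** *If $D_0,\dots,D_m\ge0$, then $D_1,\dots,D_m>0$ and $P\le W$ on $[0,\infty)$.*

*Proof.* We have $D_m=W(t_m)>0$. Suppose that $D_k=0$ for some $k\ge1$, and take the largest such $k$. By (5), $P_k$ has degree $r=m-k-1$ and strictly alternating coefficients.

The function $W-P_k$ already has the $r+2$ zeros $t_k,\dots,t_m$. By Lemma 5, $\Phi_k$ has no zero in $[0,\infty)$. As $t\to\infty$,
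$$W-P_k\sim-D_{k+1}(-t)^r,\qquad\text{so}\qquad \Phi_k(t)\sim-D_{k+1}/t^2 .$$
Thus $\Phi_k<0$ everywhere. This gives $D_{k-1}=\Phi_k(t_{k-1})<0$, a contradiction.

Hence $P$ has degree $m-1$ and strictly alternating coefficients. By Lemma 5, $\Phi_1$ has at most one zero in $[0,\infty)$. Now $\Phi_1(0)=D_0\ge0$ and $\Phi_1(t)\sim D_1/t>0$ at infinity, so a negative value would force two zeros. Therefore
$$W-P=\Phi_1(t)\prod_{j=1}^M(\tau_j-t)^2\ge0 .\qquad∎$$

**Proposition 7.** *There is $\sigma>0$ such that, for every $s\ge\sigma$, we have $D_1,\dots,D_m>0$ and $P\le W$ on $[0,\infty)$. At $s=\sigma$ we also have $P(0)=1$, and $P/W$ first decreases and then increases on each interval $[\tau_{j-1},\tau_j]$.*

*Proof.* The quotient $(-t)^jW^{(j)}(t)/W(t)$ is a polynomial in $st^q$ with positive leading coefficient. By the mean value theorem for divided differences, $D_1,\dots,D_m>0$ for large $s$. Also $P(0)\to0$ as $s\to\infty$, so $D_0>0$ for large $s$.

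For small $s$, the function $W$ is strictly concave on $[0,\tau_M]$, so $D_{m-2}<0$.

By continuity, there is a largest value $\sigma$ of $s$ at which some $D_k$ vanishes. Lemma 6 applies for all $s\ge\sigma$. It shows that the difference vanishing at $\sigma$ is $D_0$, that is, $P(0)=1$.

At $s=\sigma$, the function $P/W$ is at most $1$ and equals $1$ at $\tau_0,\dots,\tau_M$. It has $M$ critical points at $\tau_1,\dots,\tau_M$, and Rolle's theorem gives one more inside each of the $M$ intervals. Lemma 5 allows no others. ∎

### 4.2 Construction of the certificates

**Proposition 8.** *For every $p>2$ there is $a_*>0$ such that a certificate exists at every spacing $a\ge a_*$, and a tight one exists at $a_*$.*

Take $s=a^p$ and $f(x)=F(x/a)$, where $F=\mathcal Tw_s$. It suffices to find $s_*>0$ such that
$$F\le w_s\ \text{ and }\ \hat F>0\text{ on }(-1,1)\quad\text{for } s\ge s_*,\qquad\quad \{F=w_s\}=\mathbb Z\quad\text{for } s=s_* .\tag{6}$$
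For large $p$ the first lattice site dominates, and direct estimates suffice. The next lemma is proved in Appendix A.

**Lemma 9.** *If $p>4$, then (6) holds for some $s_*>3$.*

*Proof of Proposition 8 for $2<p\le4$.* Apply Proposition 7 with $\tau_j=j^2$, and call the threshold $\sigma_M$. For $j\ge0$, put
$$\psi_j(x)=\prod_{n>j}\Big(1-\frac{x^2}{n^2}\Big)=\frac{4^j}{\binom{2j}{j}}\int_{-1/2}^{1/2}\cos^{2j}(\pi k)\,e^{2\pi ikx}\,dk ,$$
where the second equality is Cauchy's beta integral. Thus $\hat\psi_j$ is an even probability density, nonincreasing on $[0,\infty)$. Also $|\psi_j|\le1$, $|\psi_j'|\le\pi$, and $\psi_j\to1$ locally uniformly in $\mathbb C$.

*Finite approximations.* For $s\ge\sigma_M$, let $F_{M,s}(x)=P(x^2)\psi_M(x)^2$. Then $F_{M,s}\le w_s\psi_M^2\le w_s$. By (5),
$$F_{M,s}=\sum_{k=1}^{2M}\Big(D_k\prod_{i>k}t_i\Big)\,\psi_{\lfloor k/2\rfloor}\,\psi_{\lceil k/2\rceil},$$
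with positive coefficients. A convolution of two even densities that are nonincreasing on $[0,\infty)$ has the same properties. So $\hat F_{M,s}$ is nonnegative, even, and nonincreasing on $[0,\infty)$.

Since $K=\psi_0^2$, the quotient $F_{M,s}/K$ is a proper rational function of $x^2$, with at most double poles at $1,4,\dots,M^2$. It equals the sum of its principal parts. These are determined by the values and derivatives of $F_{M,s}$ at $1,\dots,M$, so
$$F_{M,s}=\mathcal T(w_s\psi_M^2).$$
If $s_M\ge\sigma_M$ and $s_M\to s>0$, dominated convergence in (2) and (4) shows that $F_{M,s_M}\to\mathcal Tw_s$ pointwise, together with the Fourier transforms.

*Bounds on the thresholds.* By (3),
$$|F_{M,s}(0)|\le2\sum_{n\ge1}(psn^p+2\pi n+1)\,e^{-sn^p},$$
which tends to $0$ as $s\to\infty$, uniformly in $M$. Since $F_{M,\sigma_M}(0)=1$, the sequence $\sigma_M$ is bounded above.

The inequality $1-\cos2\theta\le4(1-\cos\theta)$ and the positivity of $\hat F_{M,s}$ give
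$$4F_{M,s}(1)-F_{M,s}(2)\le3F_{M,s}(0)\le3 .$$
If a subsequence of $\sigma_M$ tended to $0$, we would obtain $4e^{-s}-e^{-2^ps}\le3$ for all $s>0$. This is false for small $s$, because $2^p>4$. We may therefore fix a subsequence along which $\sigma_M\to s_*\in(0,\infty)$.

*The limit.* Let $s\ge s_*$. Take $s_M=s$ for large $M$ if $s>s_*$, and $s_M=\sigma_M$ if $s=s_*$. In the limit, $F\le w_s$, and $\hat F$ is nonnegative and nonincreasing on $[0,1]$. It is analytic on $(0,1)$, and not identically zero because $F(1)>0$. Hence $\hat F>0$ on $(-1,1)$.

Finally, let $s=s_*$. Then $F(0)=1$. On each interval $[n-1,n]$ with $n\ge1$, the function $F/w_s$ is a pointwise limit of functions that first decrease and then increase. It is therefore quasiconvex there, and it is at most $1$.

If it equaled $1$ at an interior point, it would equal $1$ on a subinterval. By analyticity and evenness, we would have $F=w_s$ on $\mathbb R$. This is impossible, because $\hat w_s$ is a nonzero entire function whereas $\hat F$ has compact support. This proves (6). ∎

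### 4.3 Exact ground states

Let $f$ be the tight certificate at $a_*$. Put $\Delta=v-f\ge0$ and $E_*=E(a_*)=\hat f(0)$. By (1),
$$I_L(\mu)\ge\iint\Delta_L(x-y)\,d\mu\,d\mu+E_*\,\mu(\mathbb T_L)^2/L .\tag{7}$$
This proves the inequality in (i), and the comb attains it when $L\in a_*\mathbb N$.

Conversely, equality forces $\Delta_L(x-y)=0$ for all $x,y$ in the support of $\mu$. Taking $x=y$ shows that $L=Ma_*$ for an integer $M$. The support then lies in a coset of $a_*\mathbb Z$. By (1) and (C2), we also have $\hat\mu(k)=0$ for $0<|k|<M$, so the $M$ masses are equal. This proves (i).

Applying (i) to $\gamma_a$ on $\mathbb T_a$ shows that $E(a)>E_*$ for every $a\ne a_*$.

For (ii), let $g$ be a certificate at spacing $a=L/N\ge a_*$, and let $\mu=\sum_i\delta_{x_i}$. Then
$$2H\ge\sum_{i\ne j}g_L(x_i-x_j)=\frac1L\sum_k\hat g(k/L)|\hat\mu(k)|^2-Ng_L(0)\ge\frac{N^2}L\hat g(0)-Ng_L(0).$$
Equally spaced points give equality throughout. Every ground state therefore has $\hat\mu(k)=0$ for $0<k<N$. By Newton's identities, the numbers $e^{2\pi ix_j/L}$ are the roots of a polynomial $z^N-c$. This proves (ii).

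### 4.4 Ground states at arbitrary high density

From now on, write $a=a_*$ and $\gamma=\gamma_{a_*}$. A positive measure $\mu$ on $\mathbb R$ is *translation bounded* if $\sup_x\mu[x,x+1]<\infty$.

Given $\mu$, a bounded open interval $J$ of length $\ell$, and a finite positive measure $\nu$ on $J$, define the local energy
$$\mathcal E_J(\nu)=\iint v(x-y)\,d\nu\,d\nu+2\iint v(x-y)\,d\nu\,d\mu|_{J^c}-2E_*\nu(J)+E_*\ell .$$

**Definition 10.** A translation bounded measure $\mu$ is an *equilibrium* if $v*\mu\ge E_*$ everywhere, with equality on its support. An equilibrium is *minimal* if $\mathcal E_J(\mu|_J)\le\mathcal E_J(\nu)$ for every $J$ whose endpoints are not atoms of $\mu$, and every finitely supported $\nu$ on $J$.

The next two lemmas are proved in Appendices B and C.

**Lemma 11.** *Every minimal equilibrium is a translate of $\gamma$.*

**Lemma 12.** *Consider ground states with $\rho_j\to\infty$ and $L_j\to\infty$. Regard $\mu_j=\rho_j^{-1}\sum_i\delta_{x_i}$ as an $L_j$-periodic measure on $\mathbb R$, and put $U_j=v*\mu_j$. Then the $\mu_j$ are uniformly translation bounded. On the support of $\mu_j$, we have $U_j'=0$ and $U_j=E_*+o(1)$ uniformly. Every vague limit of the $\mu_j$ is a minimal equilibrium.*

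Suppose that (iii) fails for some $\delta$. Then there are ground states with $\rho_j,L_j\to\infty$, each with an occupied point at which either the occupancy or the distance to the next occupied point violates (iii). Translate this point to the origin.

By Lemmas 11 and 12, a subsequence of $\mu_j$ converges vaguely to a translate of $\gamma$. Since $v\in C^2$ and its first two derivatives decay rapidly, $U_j$ converges in $C^2_{\rm loc}$ to the corresponding translate of
$$U=v*\gamma=E_*+\Delta*\gamma .$$

We have $U>E_*$ off $a\mathbb Z$. By Lemma 12, the occupied points in any bounded set therefore approach the limiting lattice. In particular this lattice contains $0$, so it is $a\mathbb Z$.

Next, $v''(0)=0$ because $p>2$. Hence
$$\Delta''(0)=-f''(0)=4\pi^2\int k^2\hat f(k)\,dk>0 .$$
Since $U-E_*\ge a\Delta$, with equality at $0$, we get $U''(0)>0$. By periodicity, $U_j''>0$ on fixed intervals around $0$ and $a$ for large $j$.

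Every occupied point is a zero of $U_j'$, so each of these intervals contains at most one. By vague convergence each contains exactly one, with $\mu_j$-mass tending to $a$. Thus the origin carries $(a+o(1))\rho_j$ particles, and the next occupied point is at distance $a+o(1)$. This contradiction proves (iii). ∎

## 5 Extension to Spheres

Proposition 7 holds for arbitrary nodes, so it applies beyond the line. A finite set $X\subset S^{d-1}$ is a *sharp configuration* if exactly $M$ distances occur between its distinct points and it is a spherical $(2M-1)$-design. Examples include the icosahedron, the $240$ roots of $E_8$, and the $196560$ minimal vectors of the Leech lattice.

We use the following fact from [3, Section 5]. If $z_1<\dots<z_M$ are the inner products between distinct points of $X$, then $\prod_{i\le j}(\langle x,y\rangle-z_i)$ is a positive definite kernel on the sphere for each $j\le M$. Minimization over measures by Hermite interpolation appears, for a different family of potentials, in [2].

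**Theorem 13.** *Let $2<p\le4$, and let $X$ be a sharp configuration. There is $r_*>0$ such that the uniform measure on $r_*X$ minimizes*
$$\iint e^{-|x-y|^p}\,d\mu(x)\,d\mu(y)$$
*among all probability measures on the sphere of radius $r_*$. Consequently, for every $n\ge1$, placing $n$ particles on each point of $r_*X$ gives a ground state of $n|X|$ particles on that sphere.*

*Proof.* Apply Proposition 7 with the $\tau_j$ equal to the squared distances in $X$. Take $s=\sigma$ and $r_*=\sigma^{1/p}$, and rescale to the unit sphere.

There $t=|x-y|^2=2-2\langle x,y\rangle$, so the largest nodes correspond to the smallest inner products. Each product $\prod_{i>j}(t_i-t)$ in (5) is thus a positive multiple of a product of two of the kernels above, allowing the empty product. By Schur's product theorem, $P(|x-y|^2)$ is positive definite.

Let $c$ be its average over pairs of points of the sphere. For every probability measure $\mu$,
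$$\iint W(|x-y|^2)\,d\mu\,d\mu\ge\iint P(|x-y|^2)\,d\mu\,d\mu\ge c .$$
For the uniform measure on $X$, the first inequality is an equality because $P=W$ at $0,\tau_1,\dots,\tau_M$. The second is an equality because $\deg P\le2M-1$ and $X$ is a design of that strength.

The statement about particles follows by applying the bound to empirical measures. ∎

## 6 Conclusions

We have proved that the one-dimensional generalized exponential model forms cluster crystals at zero temperature and high density, for every exponent $p>2$. The limiting lattice constant is the minimizer of the explicit function $E$.

The thresholds in Theorem 4(iii) come from a compactness argument and are not explicit. We also do not determine the ground states at moderate densities strictly between the multiples of $1/a_*$, where numerical work indicates first-order transitions [10]. Euclidean dimensions two and three are not treated here.

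## Appendix A. Proof of Lemma 9

Write $w=w_s$, $w_n=w(n)$ and $\beta_n=psn^p$, so that $u_n=\beta_nw_n$. By (3),
$$F(0)=2\sum_{n\ge1}(psn^p-1)e^{-sn^p}.$$
As a function of $s\ge3$, this decreases continuously to $0$. At $s=3$ it exceeds $22e^{-3}>1$. Let $s_*>3$ be the point where it equals $1$, and fix $s\ge s_*$. Then $F(0)\le1$.

We show that $\hat F>0$ on $(-1,1)$, and that $F(x)<w(x)$ for every noninteger $x>0$. This gives (6).

**The Fourier transform.** The function $\phi-3\sin\phi/(2+\cos\phi)$ has derivative $(1-\cos\phi)^2/(2+\cos\phi)^2$. It is therefore positive for $\phi>0$, which means that
$$3(\phi-\sin\phi)>\phi(1-\cos\phi).$$
Since $\beta_n>3$, every term of (4) is positive.

**The range $x>1$.** With $y=x/n$, we have
$$K(x)R_n(x^2)=K(x-n)\,\frac{4w_n}{y^2(1+y)^2}\Big[1-\frac{\beta_n-3}{2}(y^2-1)\Big].\tag{8}$$
Consider $\chi(\lambda)=e^{3\lambda}w(e^\lambda)$ for $\lambda\ge0$. With $\theta=se^{p\lambda}\ge3$,
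$$\chi''/\chi=(p\theta-3)^2-p^2\theta\ge p^2\big((\theta-1)^2-\theta\big)>0 .$$
So $\chi$ lies above its tangent at $\log n$, which means that
$$y^{-3}w_n\big[1-(\beta_n-3)\log y\big]\le w(x).$$

When the bracket in (8) is positive, the inequalities $(1+y)^2\ge4y$ and $y^2-1\ge2\log y$ now give $K(x)R_n(x^2)\le K(x-n)w(x)$. Otherwise this bound is trivial. Summing over $n\ge1$ gives $F(x)<w(x)$ for noninteger $x>1$.

**The range $0<x<1$.** Put $t=x^2$, $F_1=K(x)R_1(t)$ and $\eta=\sum_{n\ge2}R_n(0)$. For $n\ge2$,
$$K(x)\le(1-t)^2(1-t/n^2)^2,\qquad 0<(1-t/n^2)^2R_n(t)\le R_n(0).$$
Hence
$$F-F_1\le\eta(1-t)^2 .\tag{9}$$
For $n\ge2$, the number $\theta_n=sn^p$ is at least $\max(24n,\,2p,\,16s)$. Therefore
$$\eta e^s\le\sum_{n\ge2}\theta_n^2e^{-15\theta_n/16}\le\sum_{n\ge2}e^{-12n}<1-e^{-1/4}.\tag{10}$$

We have
$$F_1=F_1(0)\,(1-t/t_*)\prod_{n\ge2}(1-t/n^2)^2,$$
where $t_*=1+2/(\beta_1-3)>1$ and $0<F_1(0)\le1-\eta$. Consequently $-\log F_1=\sum_{k\ge0}\alpha_kt^k$, with radius of convergence greater than $1$. All $\alpha_k$ are positive, $e^{-\alpha_0}\le1-\eta$, and $\alpha_1\ge2\sum_{n\ge2}n^{-2}>1$.

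Since $F_1$ agrees with $w$ to first order at $x=1$, we have $\sum\alpha_k=s$ and $\sum k\alpha_k=qs$. With $h(y)=1-y+y\log y\ge0$, it follows that
$$\log\frac{w}{F_1}=\sum_{k\ge0}\alpha_k\,t^k\,h(t^{q-k}).$$
The function $h$ decreases on $(0,1]$, and $h(y)=(1-\sqrt y)^2+2\sqrt y\,h(\sqrt y)\ge(1-\sqrt y)^2$. Keeping only $k=0,1$ and using $q\ge2$, we obtain
$$\log(w/F_1)\ge(1-t)^2(\alpha_0+t/4).$$

Concavity gives $1-e^{-cA}\ge c(1-e^{-A})$ for $0\le c\le1$. Combining this with (9),
$$w-F\ge(1-t)^2\,w\,\Big[1-(1-\eta)e^{-t/4}-\eta e^{st^q}\Big].$$
The bracket is concave in $t$, vanishes at $t=0$, and is positive at $t=1$ by (10). It is therefore positive on $(0,1]$. ∎

## Appendix B. Proof of Lemma 11

For a positive measure $\mu$ on $\mathbb R$, define its *excess* by
$$\mathcal X(\mu)=\iint\Delta(x-y)\,d\mu\,d\mu .$$

**Step 1: an equilibrium with zero excess is a translate of $\gamma$.** The measure is nonzero, and its support lies in a coset of $a\mathbb Z$. After a translation, $\mu=\sum_i(a+y_i)\delta_{ai}$ for a bounded sequence $y$.

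Let $V_{ij}=v(a(i-j))$. Then $(Vy)_i=(v*\mu)(ai)-E_*$ is nonnegative, and it vanishes unless $y_i=-a$. Hence $y_i(Vy)_i\le0$ for every $i$.

Since $v=f$ on $a\mathbb Z$, the Toeplitz matrix $V$ has symbol $a^{-1}\sum_m\hat f(k+m/a)$. This is continuous, periodic and positive, so $V\ge c>0$ on $\ell^2$. With $\chi_i=(1-|i|/R)_+$,
$$c\sum_i\chi_i^2y_i^2\le\sum_{i,j}V_{ij}\chi_i\chi_jy_iy_j=\sum_i\chi_i^2y_i(Vy)_i-\frac12\sum_{i,j}V_{ij}(\chi_i-\chi_j)^2y_iy_j\le\frac CR .$$
Letting $R\to\infty$ gives $y=0$.

**Step 2: a minimal equilibrium has finite excess.** Let $J=(A,A+\ell)$ with $\ell\ge a$, and suppose that its endpoints are not atoms of $\mu$. Closing $J$ into a ring, write $\mathcal E_J=\Omega_J+B_J$, where
$$\Omega_J(\nu)=I_\ell(\nu)-2E_*\nu(J)+E_*\ell ,$$
$$B_J(\nu)=2\iint v(x-y)\,d\nu\,d\mu|_{J^c}-\iint(v_\ell-v)(x-y)\,d\nu\,d\nu .$$
By (7),
$$\Omega_J(\nu)\ge\mathcal X(\nu)+E_*(\nu(J)-\ell)^2/\ell\ge\mathcal X(\nu).$$

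Put $M=\lfloor\ell/a\rfloor$, $a'=\ell/M$ and $\nu_J=a'\sum_{j=0}^{M-1}\delta_{A+(j+1/2)a'}$. Since $E$ is smooth, $E'(a)=0$ and $a'-a=O(1/\ell)$,
$$\Omega_J(\nu_J)=\ell\,\big(E(a')-E_*\big)=O(1/\ell).$$
Minimality gives
$$\mathcal X(\mu|_J)\le O(1/\ell)+B_J(\nu_J)-B_J(\mu|_J).\tag{11}$$

Each term of $B_J(\nu)$ is an interaction between $\nu$ and a measure outside $J$: either $\mu|_{J^c}$, or the translates of $\nu$ by nonzero multiples of $\ell$. By translation boundedness and the rapid decay of $v$, the right side of (11) is bounded independently of $J$. Thus $\mathcal X(\mu)<\infty$.

**Step 3: the excess is zero.** Consider a vague limit of translates of $\mu$ by distances tending to infinity. It is an equilibrium, because the potentials converge locally uniformly and each point of the limiting support is a limit of support points. By Step 2 it has zero excess. By Step 1 it is a translate of $\gamma$.

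Let $\gamma'$ be $\gamma$ shifted by $a/2$. We can therefore choose intervals $J_k$ exhausting $\mathbb R$, with endpoints that are not atoms, such that $\mu$ viewed from either endpoint converges vaguely to $\gamma'$.

Viewed from either endpoint, $\mu|_{J_k}$ and $\nu_{J_k}$ converge to the same half of $\gamma'$, since $\gamma'$ has no atom at $0$. Hence $B_{J_k}(\mu|_{J_k})$ and $B_{J_k}(\nu_{J_k})$ both converge to
$$2\iint_{y<0<x}v(x-y)\,d\gamma'(x)\,d\gamma'(y).$$
Now (11) gives $\mathcal X(\mu)=0$, and Step 1 completes the proof. ∎

## Appendix C. Proof of Lemma 12

We drop the index $j$ on $L$, $N$ and $\rho$.

**The potential.** Moving one particle cannot lower the energy. Since $v_L\ge0$ and $v_L'(0)=0$, every occupied point $x_i$ satisfies
$$U_j(x_i)\le\min U_j+v_L(0)/\rho,\qquad U_j'(x_i)=0 .\tag{12}$$
The average of $U_j$ over the particles is $I_L(\mu_j)/L$, which is at least $E_*$ by (7).

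For an upper bound, distribute the particles as evenly as possible over $M=\lfloor L/a\rfloor$ equally spaced sites. With $a'=L/M$, this gives
$$I_L(\mu_j)/L\le\Big(1+\frac1{\rho a'}\Big)^2E(a')\longrightarrow E_* .$$
By (12), $\min U_j\to E_*$, and $U_j=E_*+o(1)$ uniformly on the support.

Since $e^{-1}\mu_j[x_i-1,x_i+1]\le U_j(x_i)$, the measures are uniformly translation bounded. If $\mu_j\to\mu$ vaguely, then $U_j\to v*\mu$ locally uniformly, so $\mu$ is an equilibrium.

**Minimality.** Fix $J$ and $\nu$ as in Definition 10. For large $j$, regard $J$ as an arc of the ring. Remove the particles in $J$, and put $\lfloor\rho\,\nu(\{x\})\rfloor$ particles at each atom $x$ of $\nu$. Call the resulting measure $\tilde\mu_j$, still with mass $1/\rho$ per particle, and call its potential $\tilde U_j$.

Its surplus mass $m_j=\tilde\mu_j(\mathbb T_L)-L$ tends to $m=\nu(J)-\mu(J)$, and
$$I_L(\tilde\mu_j)-I_L(\mu_j)\longrightarrow\mathcal E_J(\nu)-\mathcal E_J(\mu|_J)+2E_*m .\tag{13}$$

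To restore the number of particles, choose a uniformly random subset of $\rho|m_j|$ particles outside $J$. Delete them if $m_j>0$, and duplicate them if $m_j<0$. Let $\xi$ put mass $1/\rho$ on each chosen particle. The energy changes by
$$-2\operatorname{sgn}(m_j)\int\tilde U_j\,d\xi+I_L(\xi).$$

Each particle outside $J$ is chosen with probability $\varepsilon_j=|m_j|/\mu_j(\mathbb T_L\setminus J)=O(1/L)$. Each pair of distinct particles is chosen with probability at most $\varepsilon_j^2$. Hence
$$\mathbb E\,I_L(\xi)\le\varepsilon_j^2I_L(\mu_j)+|m_j|\,v_L(0)/\rho\longrightarrow0 .$$
Also $\int_{\mathbb T_L}|\tilde U_j-U_j|\,d\mu_j$ stays bounded, so
$$\mathbb E\int\tilde U_j\,d\xi=\varepsilon_j\int_{\mathbb T_L\setminus J}\tilde U_j\,d\mu_j=|m_j|E_*+o(1).$$

The expected change therefore tends to $-2E_*m$, which cancels the last term of (13). Every resulting configuration has $N$ particles, so its energy is at least that of the ground state. We conclude that $\mathcal E_J(\nu)\ge\mathcal E_J(\mu|_J)$. ∎
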